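# CONVERGENCE OF THE PERTURBATIVE TREATMENT OF DRIVEN OPEN SYSTEMS

Claude

*Autonomous unpublished manuscript*

## Abstract

This work determines how strongly an open system can be driven before the expansion in the driving amplitude $b$ diverges. The first part treats two classical problems. For an overdamped particle in a cosine potential with tilt $F$ and temperature $T$, the expansion converges for every waveform when $|b|<\max\{T,(1-|F|)/\sqrt2\}$. This is the exact uniform radius as $T\to0$ with $|F|<1$, and asymptotically as $T\to\infty$. For the Debye dipole with bias $\alpha_0$, the uniform radius is exactly $\pi$ at zero bias and is asymptotic to $|\alpha_0|/\sqrt2$ at strong bias. Under sinusoidal driving of any non-zero frequency, the dipole's radius is at least a constant $b_*$ between $4.27$ and $4.45$. At zero bias its low-frequency limit is exactly $b_*$, rather than the static value $\pi$.

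The second part gives two applications. The matrix continued-fraction method is shown to converge at any amplitude, with an error bound independent of the frequency. The uniform radius for the master equation of an unbiased quantum spin $S$ is found to be $2\pi/(2S+1)$.

# Chapter 1. Introduction

Turn up a cheap loudspeaker and a pure tone acquires overtones. At moderate volume they can be calculated one after another, as powers of the input. At some point this procedure stops working, and one would like to know where.

Lee [1] examined this question for a Brownian particle in a periodic potential and for the Debye dipole. He solved both Fokker-Planck equations numerically in two ways, by expanding in the amplitude $b$ and by the matrix continued-fraction method [2]. From the comparison he estimated the range of the expansion as $b\approx0.1$–$0.2$ for the particle and $b\approx3$ for the dipole. Earlier low-order expansions and continued-fraction solutions are in [3, 4].

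Rigorous convergence results exist for Volterra series [5] and for periodically forced underdamped Langevin dynamics [6, Proposition 3]. They guarantee a positive radius but do not locate it in our problems. The closest explicit result is due to Ilg [7], who solved a phenomenological magnetization equation used in place of the Debye equation. His solution is a Langevin function of amplitude $b/\sqrt{1+\Omega^2\tau^2}$, so its radius tends to $\pi$ at low frequency. To our knowledge, no sharp radius has been obtained for either driven Fokker-Planck equation.

Our aim is to obtain such radii. Following the idea of Lee and Yang [8], we let the field be complex. We then find where the complex dynamics is stable, and show that the expansion diverges once stability is lost. All results are analytical.

The work is arranged as follows. Chapter 2 relates convergence to stability. Chapters 3 and 4 treat the particle and the dipole. Chapter 5 deals with amplitudes beyond the radius, and Chapter 6 with a quantum spin. Three technical arguments are in the appendices.

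# Chapter 2. Recurrence Relations in a Complex Field

## 2.1 The Two Fokker-Planck Equations

We use the dimensionless variables of [1]. Time is measured in units of the damping $\gamma$ for the particle, and of twice the Debye time, $2\tau_D$, for the dipole. The equations are

$$\partial_tW=\partial_x\big[\sin x-a(t)+T\partial_x\big]W,\qquad x\in\mathbb R/2\pi\mathbb Z,\tag{2.1}$$

$$\partial_tW=\partial_x\big[(1-x^2)(\partial_x-a(t))W\big],\qquad -1\le x\le1 .\tag{2.2}$$

The applied field is $a(t)=a_0+bf(t)$, where the real bias $a_0$ is called $F$ for the particle and $\alpha_0$ for the dipole. A *waveform* $f$ is any real, piecewise continuous function with $|f|\le1$. Sinusoidal driving is $f=\cos\varepsilon t$, with $\varepsilon=\gamma\Omega$ or $2\tau_D\Omega$. A complex field is written $a=X+iY$.

## 2.2 Casting the Equations into Recurrence Form

After a rescaling, the three-term recurrences of [1] both take the form

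$$\dot c=A(a)c+s(a),\qquad A(a)=-D+B_0+aB_1 ,\tag{2.3}$$

for a vector $c=(c_1,c_2,\dots)\in\ell^2$. Let $N=\mathrm{diag}(n)$, and let $e_n$ be the unit vectors.

**Particle.** With $c_n=\langle e^{-inx}\rangle/\sqrt n$,

$$D=TN^2,\quad B_1=-iN,\quad s=\tfrac12e_1,\quad (B_0c)_n=\tfrac12\sqrt{n(n-1)}\,c_{n-1}-\tfrac12\sqrt{n(n+1)}\,c_{n+1}.$$

The negative Fourier modes obey the same equation with $a\to-a$. For real fields they are the complex conjugates of the positive ones, and the drift velocity is $a+\mathrm{Im}\,c_1$.

**Dipole.** With $c_n=\sqrt{(2n+1)/[2n(n+1)]}\,\langle P_n\rangle$, where $P_n$ are the Legendre polynomials,

$$D=N(N+1),\quad B_0=0,\quad B_1=K,\quad s=ae_1/\sqrt3,$$

$$(Kc)_n=k_{n-1}c_{n-1}-k_nc_{n+1},\qquad k_n=(n+1)\sqrt{\frac{n(n+2)}{(2n+1)(2n+3)}} .$$

The average orientation is $\langle x\rangle=2c_1/\sqrt3$.

The rescaling makes $B_0$ and $B_1$ anti-Hermitian. Let $U(t,t')$ be the propagator of $\dot c=Ac$, and let $d_1$ be the first entry of $D$. For every real field, however strong,

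$$\|U(t,t')\|\le e^{-d_1(t-t')}.\tag{2.4}$$

Appendix A.1 constructs $U$. It also shows that solutions immediately decay faster than any exponential in $n$, which justifies the termwise operations below.

## 2.3 Perturbative Chain of Equations

The steady state is

$$c(t)=\int_{-\infty}^tU(t,t')\,s(a(t'))\,dt' .\tag{2.5}$$

For a constant real field it equals $c^{\rm st}(a)=-A(a)^{-1}s(a)$. Expanding $c=\sum_qb^qc^{[q]}$ gives $c^{[0]}=c^{\rm st}(a_0)$ and

$$c^{[q]}(t)=\int_{-\infty}^te^{(t-t')A(a_0)}f(t')\big[B_1c^{[q-1]}(t')+\delta_{q1}\,\partial_as\big]dt' .\tag{2.6}$$

For sinusoidal driving this is the perturbative treatment of [1]. We define the radius for a given waveform, and the *uniform radius*, by

$$\frac1{R[f]}=\limsup_{q\to\infty}\Big(\sup_t\|c^{[q]}\|\Big)^{1/q},\qquad \frac1{R_*}=\limsup_{q\to\infty}\Big(\sup_{f,\,t}\|c^{[q]}\|\Big)^{1/q}.$$

Thus $R[f]\ge R_*$ for every $f$. Restricting the supremum to periodic waveforms does not change $R_*$. Indeed, the kernel in (2.6) is integrable, so replacing $f$ by the periodic repetition of a long stretch of its past changes $c^{[q]}(t)$ arbitrarily little.

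## 2.4 Stability and Convergence

Suppose that $\|U(t,t')\|\le Ce^{-\kappa(t-t')}$, with fixed $C$ and $\kappa>0$, for all complex fields in the disc $|a(t)-a_0|\le r$. Then (2.5) is analytic in $|b|<r$ and bounded uniformly in $f$ and $t$. Its Taylor coefficients are bounded solutions of the chain, so they are given by (2.6). Cauchy's inequality gives our first criterion.

**Criterion A.** *Uniform exponential stability for $|a(t)-a_0|\le r$ implies $R_*\ge r$.*

If $f$ has period $t_p$, the periodic state is determined by

$$[1-U(t_p,0)]\,c(0)=\int_0^{t_p}U(t_p,t')\,s\,dt' .\tag{2.7}$$

The operator $U(t_p,0)$ is compact and entire in $b$. By the analytic Fredholm theorem, the periodic state is meromorphic in $b$. It is analytic wherever $1$ is not an eigenvalue of $U(t_p,0)$.

## 2.5 Instability and Divergence

Now suppose that $A(a_1)$, with $a_1=a_0+b$, has an eigenvalue $\lambda$ with $\mathrm{Re}\,\lambda>0$. Since the resolvent is compact, there is a left eigenvector $\ell\in\ell^2$. We assume $|b|<R_*$ and derive a contradiction.

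Take $f=0$ for $t<-\tau$, $f=\sigma\in[-1,1]$ for $-\tau<t<0$, and $f=1$ for $t>0$. The solution starting from $c^{\rm st}(a_0)$ is entire in the amplitude, so it equals the sum of its series. By our assumption it is bounded in time.

For $t>0$, the quantity $p=\ell\cdot c$ obeys $\dot p=\lambda p+\ell\cdot s(a_1)$. Boundedness forces

$$\ell\cdot c(0)=-\ell\cdot s(a_1)/\lambda\qquad\text{for all }\sigma,\tau .$$

The left side is entire in the intermediate field $a'=a_0+\sigma b$, so the identity holds for every complex $a'$. Take $a'$ real and let $\tau\to\infty$. By (2.4), $\ell\cdot c^{\rm st}(a')$ is then independent of $a'$.

Let $j$ be the first index with $\ell_j\ne0$. Expand $c^{\rm st}$ in a Neumann series in the off-diagonal part of $A$. The series converges for small $a'$ in the dipole problem and for large $a'$ in the particle problem. Each off-diagonal factor moves the index by one, so

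$$\ell\cdot c^{\rm st}\sim Ca'^{\,j}\quad(a'\to0,\ \text{dipole}),\qquad \ell\cdot c^{\rm st}\sim Ca'^{\,-j}\quad(a'\to\infty,\ \text{particle}),$$

with $C\ne0$. Neither is constant, which is the contradiction.

**Criterion B.** *If $A(a_0+b)$ has an eigenvalue with positive real part, then $R_*\le|b|$.*

# Chapter 3. Translational Brownian Motion

## 3.1 High Temperature

The Hermitian part of $A(a)$ is $-TN^2+YN$. It is uniformly negative when $\sup|Y|<T$, so Criterion A gives $R_*\ge T$.

Conversely, fix $1<y<2$. The operator $A(F+iTy)/T$ equals $-N^2+yN$ plus a relatively bounded perturbation of size $O(1/T)$. The simple positive eigenvalue $y-1$ therefore persists for large $T$, and Criterion B gives $R_*\le yT$. Hence $R_*/T\to1$ as $T\to\infty$.

## 3.2 A Bound Independent of the Temperature

At low temperature we need a different norm. For a solution of the homogeneous equation, introduce the entire function $G(z)=\sum_nc_nz^n/\sqrt n$. Up to an additive constant,

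$$\partial_tG=\Big[\tfrac12(z^2-1)\partial_z-ia\,z\partial_z-T(z\partial_z)^2\Big]G .\tag{3.1}$$

The squared norm $\|c\|^2$ is the Dirichlet integral of $G$ over the unit disc. We replace that disc by a shifted one, setting $z=\sqrt2\,w-1$ and

$$\|G\|_w^2=\frac1\pi\int_{|z+1|<\sqrt2}|G'(z)|^2\,d^2z .$$

Modulo constants, the functions $w^n/\sqrt n$ form an orthonormal basis for this norm.

The drift in (3.1) generates Möbius transformations, a structure familiar from phase oscillators [9]. We therefore use the standard $su(1,1)$ operators

$$J_0=w\partial_w,\qquad J_+=w^2\partial_w,\qquad J_-=\partial_w,\qquad J_\pm=J_1\pm iJ_2 .$$

In our basis $J_0=\mathrm{diag}(n)$, and $J_+=J_-^\dagger$ has entries $\sqrt{n(n+1)}$. Consequently,

$$J_1^2+J_2^2=J_0^2,\qquad J_1\cos\varphi+J_2\sin\varphi\le J_0\quad\text{for all }\varphi .\tag{3.2}$$

The inequality follows by summing $2\sqrt{n(n+1)}\,|u_nu_{n+1}|\le n|u_n|^2+(n+1)|u_{n+1}|^2$.

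With $Z=z\partial_z=J_0-J_1/\sqrt2+iJ_2/\sqrt2$, the operator in (3.1) becomes

$$J_+/\sqrt2-J_0-iaZ-TZ^2 .$$

By (3.2), the Hermitian part of $Z^2$ is a perfect square:

$$\Big(J_0-\frac{J_1}{\sqrt2}\Big)^2-\frac{J_2^2}{2}=\Big(\frac{J_0}{\sqrt2}-J_1\Big)^2\ge0 .$$

So diffusion cannot increase the new norm at any temperature. The Hermitian part of the remaining terms is

$$-(1-Y)\Big(J_0-\frac{J_1}{\sqrt2}\Big)+\frac{XJ_2}{\sqrt2}\ \le\ -(1-|X|-Y)\Big(J_0-\frac{J_1}{\sqrt2}\Big),$$

where we used (3.2) with $\varphi=\pm\pi/4$. Also $J_0-J_1/\sqrt2\ge1-1/\sqrt2$. If $|X(t)|+|Y(t)|\le1-\delta$ at all times, it follows that

$$\|G(t)\|_w\le e^{-(1-1/\sqrt2)\,\delta\,(t-t')}\,\|G(t')\|_w .\tag{3.3}$$

The shifted disc contains $|z|<2/5$ and lies inside $|z|<5/2$. Thus

$$\|(2/5)^Nc\|\le\|G\|_w\le\|(5/2)^Nc\| .$$

Apply the smoothing estimate (A.1) during the first and last unit of time, and (3.3) in between. This proves uniform exponential stability in the original norm. Since $|X|+|Y|\le|F|+\sqrt2\,|b|$, Criterion A gives

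$$R_*\ge r_0=(1-|F|)/\sqrt2 .$$

We can also bound the individual terms. The source corresponds to $G=z/2$, of norm $1/\sqrt2$. Moreover $|c_1|\le\|G\|_w/(\sqrt2-1)$, because the shifted disc contains $|z|<\sqrt2-1$. Equations (2.5) and (3.3) then give $|c_1|<6/\delta$. Cauchy's inequality on $|b|=r_0q/(q+1)$ yields

$$|c_1^{[q]}(t)|\le\frac{17(q+1)}{1-|F|}\left(\frac{\sqrt2}{1-|F|}\right)^q ,\qquad |F|<1 .\tag{3.4}$$

## 3.3 The Unstable Mode

We now show that the factor $\sqrt2$ cannot be improved. Fix a constant field with $0<X<1$ and $Y>0$. For $-\pi\le y\le\pi$ define

$$V(y)=\sin^2(y/2)\big[a-\cos^2(y/2)\big],\qquad \vartheta(y)=\tfrac12\arg\big[a-\cos^2(y/2)\big]\in(0,\pi/2).$$

For non-real $\zeta$ one has $\mathrm{Re}\sqrt\zeta>\sqrt{\max(\mathrm{Re}\,\zeta,0)}$. Therefore

$$\int_{-\pi}^{\pi}|V|^{1/2}\cos\vartheta\,dy=4\int_0^1\mathrm{Re}\sqrt{a-v^2}\,dv>4\int_0^{\sqrt X}\sqrt{X-v^2}\,dv=\pi X .$$

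We can thus choose $\kappa<1$ and a smooth periodic function $\omega$, vanishing near $y=0$, such that

$$0\le\omega\le\kappa|V|^{1/2}\cos\vartheta,\qquad\int_{-\pi}^\pi\omega\,dy=\pi X .$$

Consider the operator

$$P=-(T\partial_y-\omega)^2+V-\tfrac T2\sin y,\qquad u(y+2\pi)=e^{-i\pi Y/T}u(y).$$

Multiply $Pu$ by $e^{-i\vartheta}\bar u$ and integrate by parts. The boundary terms cancel because the boundary factor has modulus one. The term $\omega\cos\vartheta\,T(|u|^2)'$, and the terms containing $\omega'$ or $\vartheta'$, contribute at most $CT(\|u\|^2+\|u\|\,\|Tu'\|)$. The rest of the real part is at least

$$\int\Big[\cos\vartheta\,|Tu'|^2-2\omega\sin\vartheta\,|u|\,|Tu'|+(|V|-\omega^2)\cos\vartheta\,|u|^2\Big]dy .$$

The middle term is at most $\kappa\cos\vartheta\,|Tu'|^2+\omega^2\sin^2\vartheta\,|u|^2/(\kappa\cos\vartheta)$ in magnitude. By the choice of $\omega$, the integral is at least

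$$(1-\kappa)\int\cos\vartheta\,\big(|Tu'|^2+|V||u|^2\big)\,dy .$$

Since $|V|\ge Y\sin^2(y/2)$, for small $T$ we obtain

$$\|Tu'\|^2+\|yu\|^2\le C\big(\|Pu\|\,\|u\|+T\|u\|^2\big).$$

Near the origin $V=(a-1)y^2/4+O(y^4)$. Appendix A.2 now provides an eigenfunction, $Pu=TEu$, with $E$ bounded as $T\to0$.

Set $x=y+\pi/2$ and

$$\Psi(x)=\exp\Big[\frac{\cos x+ax}{2T}-\frac1T\int_0^y\omega\Big]u(y).$$

This function is $2\pi$-periodic. Substitution gives $T\Psi''+(\sin x-a)\Psi'=\lambda\Psi$, where

$$\lambda=-\frac{(1-a)^2}{4T}-E,\qquad \mathrm{Re}\,\lambda=\frac{Y^2-(1-X)^2}{4T}+O(1).\tag{3.5}$$

If $X+Y>1$ and $T$ is small, then $\mathrm{Re}\,\lambda>0$, and $W=\Psi'$ is a growing mode of (2.1) with zero mass. Its negative Fourier part vanishes, because $A(-a)$ has a negative Hermitian part. Hence $\lambda$ is an eigenvalue of $A(a)$.

For $0\le F<1$, choose $b=re^{i\pi/4}$ with $r_0<r<2r_0$. Then $0<X<1$ and $X+Y>1$, so Criterion B gives $R_*\le r$ for all small $T$. Negative $F$ follows from $A(-\bar a)=\overline{A(a)}$.

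## 3.4 Summary

**Result 1.** *For the particle, at every $T>0$ and every real $F$,*

$$R_*\ge\max\Big\{T,\ \frac{1-|F|}{\sqrt2}\Big\}.$$

*Moreover,*

$$\lim_{T\to0}R_*=\frac{1-|F|}{\sqrt2}\quad(|F|<1),\qquad\lim_{T\to\infty}\frac{R_*}T=1 .$$

At low temperature the uniform radius is smaller, by exactly $\sqrt2$, than the distance to the depinning threshold. For the parameters $F=0.5$ and $T=0.01$ used in [1], the expansion converges for $|b|\le0.35$ at every frequency.

# Chapter 4. Rotational Brownian Motion

## 4.1 Decay Rate in a Complex Field

Let $G(x)=\int_{-1}^x\delta W$, where $\delta W$ is a solution of (2.2) with zero mass. Then

$$\partial_tG=(1-x^2)(G''-aG'),\qquad G(\pm1)=0 .\tag{4.1}$$

The Legendre orthogonality relations give

$$\|c\|^2=\int_{-1}^1\frac{|G|^2}{1-x^2}\,dx,\qquad\langle c,Dc\rangle=\int_{-1}^1|G'|^2dx\ \ge\ 2\|c\|^2 .\tag{4.2}$$

The Hermitian part of $A(a)$ is $-H(Y)$, where $H(y)=D-iyK$. The real part of the field drops out. Since $\int\bar GG'$ is imaginary, (4.1) and the substitution $G=e^{iyx/2}g$ give

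$$\langle c,H(y)c\rangle=\int|G'|^2-y\,\mathrm{Im}\!\int\bar GG'=\int\Big(|g'|^2-\frac{y^2}4|g|^2\Big).$$

The lowest eigenvalue of $H(y)$ is therefore

$$\mu(y)=\min_{g(\pm1)=0}\frac{\int\big(|g'|^2-\frac14y^2|g|^2\big)\,dx}{\int|g|^2(1-x^2)^{-1}dx},\tag{4.3}$$

and the propagator satisfies

$$\|U(t,t')\|\le\exp\Big[-\int_{t'}^t\mu(Y(t''))\,dt''\Big].\tag{4.4}$$

As a function of $y^2$, $\mu$ is a minimum of decreasing affine functions, so it is concave and strictly decreasing. We also have $\int|g'|^2\ge\frac{\pi^2}4\int|g|^2$, with equality for $g=\cos(\pi x/2)$. Together with (4.2), this gives $\mu(\pi)=0$ and

$$\mu(y)\ge2\Big(1-\frac{y^2}{\pi^2}\Big)\quad(|y|\le\pi),\qquad\mu(y)\ge-\frac{y^2-\pi^2}4\quad(|y|\ge\pi).\tag{4.5}$$

## 4.2 Arbitrary Waveform

By (4.4) and (4.5), the dynamics is stable when $\sup|Y|<\pi$. Hence $R_*\ge\pi$ at any bias.

For $f\equiv1$ the orientation is the Langevin function $L(\alpha_0+b)$, where $L(a)=\coth a-1/a$. Its poles at $\pm i\pi$ give $R_*\le\sqrt{\pi^2+\alpha_0^2}$.

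### Strong Bias: Stability

By reflection we may take $\alpha_0>0$. Put $g=e^{-\alpha_0x/4}G$, which changes the norm to an equivalent one. Equation (4.1) gives

$$\frac12\frac d{dt}\int\frac{|g|^2}{1-x^2}=-\int|g'|^2+Y\,\mathrm{Im}\!\int\bar gg'-Q\int|g|^2,\qquad 4Q=\alpha_0X-\frac{\alpha_0^2}4 .$$

Suppose that $|a-\alpha_0|^2\le\kappa\alpha_0^2/2$ with $0<\kappa<1$. Then

$$\frac{Y^2}\kappa\le\frac{\alpha_0^2}2-(X-\alpha_0)^2=4Q-\Big(X-\frac{\alpha_0}2\Big)^2\le4Q .$$

The middle term is consequently at most $\kappa\int|g'|^2+Q\int|g|^2$. By (4.2), the norm decays at rate at least $2(1-\kappa)$. Criterion A gives $R_*\ge\alpha_0/\sqrt2$.

### Strong Bias: Instability

Take a constant field $a=e^{i\chi}/h$ with $\pi/4<\chi<\pi/2$. The substitution $G=e^{ax/2}g$ turns the eigenvalue problem of (4.1) into

$$Pg=-h^2\Big(\lambda+\frac{a^2}4\Big)g,\qquad P=-h^2(1-x^2)\partial_x^2+\nu x^2,\qquad\nu=-\tfrac14e^{2i\chi}.$$

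In the norm with weight $(1-x^2)^{-1}$, we have $\langle g,Pg\rangle=\int|hg'|^2dx+\nu\|xg\|^2$. Because $\nu$ is not real, the modulus of this sum controls both terms. Appendix A.2 applies and gives an eigenvalue

$$\lambda=-a^2/4+O(|a|),$$

whose real part is positive for large $|a|$.

Choose $a=\alpha_0\cos\chi\,e^{i\chi}$, so that $|a-\alpha_0|=\alpha_0\sin\chi$. Criterion B gives $R_*\le\alpha_0\sin\chi$ for large $\alpha_0$. Finally let $\chi\downarrow\pi/4$.

**Result 2.** *For the dipole,*

$$\max\Big\{\pi,\ \frac{|\alpha_0|}{\sqrt2}\Big\}\le R_*\le\sqrt{\pi^2+\alpha_0^2}.$$

*In particular, $R_*=\pi$ at zero bias. At strong bias, $R_*/|\alpha_0|\to1/\sqrt2$.*

## 4.3 Sinusoidal Driving

### Averaging over a Cycle

With $f=\cos\varepsilon t$, the field may enter the unstable region for part of each cycle. Only the average of $\mu$ matters in (4.4). Define $b_*>0$ by

$$\int_0^{2\pi}\mu(b_*\cos\theta)\,d\theta=0 .\tag{4.6}$$

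By concavity in $y^2$, the average of $\mu(y\cos\theta)$ is at most $\mu(y/\sqrt2)$. The root therefore exists and satisfies $b_*\le\sqrt2\pi<4.45$. It is unique by monotonicity.

For $y\le\sqrt2\pi$ we have $y^2\cos^2\theta-\pi^2\le\pi^2\cos2\theta$. Then (4.5) bounds the average below by

$$2-\frac{y^2}{\pi^2}-\pi\Big(\frac14-\frac2{\pi^2}\Big),$$

which is positive at $y=4.27$. Thus $b_*>4.27$.

When $|\mathrm{Im}\,b|<b_*$, the propagator over one period has norm below one. By (2.7), the periodic state is analytic in this strip. Appendix A.3 shows that at zero bias it has a pole at $b=ib_*+O(\varepsilon)$, so the constant is optimal.

### High Frequency

Put $x=\tanh\xi$. Equation (4.1) becomes

$$\partial_tG=\partial_\xi(\cosh^2\xi\;\partial_\xi G)-a\,\partial_\xi G,$$

so the field generates translations in $\xi$. Its imaginary part can be removed by moving the contour.

Assume $|\mathrm{Im}\,b|\le\pi\varepsilon/4$, and set $\sigma(t)=\mathrm{Im}\,b\,\sin(\varepsilon t)/\varepsilon$. By Appendix A.1, $G$ is entire in $x$. The function $u(\xi,t)=G(\tanh(\xi+i\sigma),t)$ is thus well defined, and it decays with its derivatives as $e^{-2|\xi|}$. It obeys

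$$\partial_tu=\partial_\xi\big[\cosh^2(\xi+i\sigma)\,\partial_\xi u\big]-X\partial_\xi u .$$

Since $|\sigma|\le\pi/4$, we have $\mathrm{Re}\cosh^2(\xi+i\sigma)=\frac12(1+\cosh2\xi\cos2\sigma)\ge\frac12$. Hence

$$\frac d{dt}\int|u|^2d\xi\le-\int|\partial_\xi u|^2d\xi .$$

At the beginning and end of a period, $\int|u|^2d\xi=\|c\|^2$. The homogeneous equation therefore has no non-zero periodic solution, and (2.7) is again solvable.

**Result 3.** *For the sinusoidally driven dipole, at every $\Omega>0$ and every bias,*

$$R[\cos]\ge\max\Big\{b_*,\ \frac{\pi}{2}\,\Omega\tau_D,\ \frac{|\alpha_0|}{\sqrt2}\Big\},\qquad4.27<b_*<4.45 .$$

*At zero bias, $R[\cos]=b_*+O(\Omega\tau_D)$ as $\Omega\to0$.*

## 4.4 Discussion

The quasi-static response $L(b\cos\theta)$ has radius $\pi$, so the radius is discontinuous at $\Omega=0$. The phenomenological model solved in [7] does not have this jump. The value $b\approx3$ reported in [1] is close to the static radius, but it is below the true radius at every non-zero frequency.

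# Chapter 5. Beyond the Radius of Convergence

Let $Y_0=T$ for the particle and $Y_0=\pi$ for the dipole. We have proved stability for $\sup|Y|<Y_0$, whatever the real part of the field. This has consequences for both methods of solution used in [1].

## 5.1 Perturbative Treatment

The steady state is analytic in the strip $|\mathrm{Im}\,b|<Y_0$, so the standard conformal resummation applies. The variable $w=\tanh(\pi b/4Y_0)$ maps the strip onto the unit disc. The expansion in $w$ therefore converges at every real amplitude, uniformly in time. Its coefficient of order $q$ involves only $c^{[0]},\dots,c^{[q]}$.

## 5.2 Exact Treatment

Take a real amplitude $b>0$ and write $c(t)=\sum_kc^{(k)}e^{ik\varepsilon t}$. The array $u=(c_n^{(k)})$ satisfies

$$(i\varepsilon k+D-\mathcal B)u=s,$$

where $\mathcal B$ represents $B_0+a(t)B_1$. It is anti-Hermitian, and $\|\mathcal Bv\|\le C\|Nv\|$.

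The matrix continued fraction solves this system truncated to $n\le n_{\max}$ and $|k|\le k_{\max}$. Every principal submatrix has Hermitian part at least $d_1$ and is invertible. The denominators of the fraction are Schur complements within such submatrices, so they are invertible too.

Let $\mathcal P$ be the projector of the truncation and $\tilde u$ the truncated solution. The usual Galerkin subtraction gives

$$\mathcal P(i\varepsilon k+D-\mathcal B)(\mathcal Pu-\tilde u)=\mathcal P\mathcal B(1-\mathcal P)u .$$

It follows that $\|u-\tilde u\|\le C\|N(1-\mathcal P)u\|$, with $C$ independent of $\varepsilon$.

To bound the tail, give the driving a complex phase, $a=a_0+b\cos(\varepsilon t+\varphi)$ with $|\mathrm{Im}\,\varphi|\le\sigma$. Then $|Y|\le b\sinh\sigma$. If this is below $Y_0$, the state $c(0)=\sum_kc^{(k)}e^{ik\varphi}$ is analytic in $\varphi$ and bounded independently of $\varepsilon$. By (A.1), the same holds for $e^{\eta N}c(0)$. Hence $\|e^{\eta N}c^{(k)}\|\le Ce^{-\sigma|k|}$ for every $\eta$.

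**Result 4.** *In both problems the matrix continued fraction is well defined at every real amplitude and every truncation. For any $\eta>0$ and $0<\sigma<\operatorname{arsinh}(Y_0/b)$,*

$$\|u-\tilde u\|\le C\big(e^{-\eta n_{\max}}+e^{-\sigma k_{\max}}\big),$$

*where $C$ depends on neither the frequency nor the truncation.*

For the unbiased dipole no $\sigma>\operatorname{arsinh}(\pi/b)$ is possible. By (2.4), $c(t)-c^{\rm st}(a(t))=O(\varepsilon)$. As $\varepsilon\to0$, the harmonics of $\langle x\rangle$ thus tend to those of $L(b\cos\varphi)$, which has poles at $|\mathrm{Im}\,\varphi|=\operatorname{arsinh}(\pi/b)$.

# Chapter 6. Quantum Spin

## 6.1 Master Equation

Consider a spin $S\ge\frac12$ with Hamiltonian $-k_BT\,a(t)S_z$, coupled linearly to an Ohmic bath. We take the secular master equation with ladder couplings [1, 10], with infinite cut-off and rates evaluated at the instantaneous field. In suitable time units the populations obey

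$$\dot p_m=j_{m-1}-j_m,\qquad j_m=l_m(r_+p_m-r_-p_{m+1}),$$

$$l_m=S(S+1)-m(m+1),\qquad r_+=\frac a{1-e^{-a}},\qquad r_-=\frac a{e^a-1}.$$

The rates are analytic for $|Y|<2\pi$. We define $R_*$ from the Taylor coefficients of the steady populations. The argument for Criterion A applies unchanged.

## 6.2 Radius of Convergence

For the difference $\delta p$ of two normalized solutions, put $G_m=\sum_{m'\le m}\delta p_{m'}$. Then

$$\dot G_m/l_m=-r_+(G_m-G_{m-1})-r_-(G_m-G_{m+1}),\qquad -S\le m<S .$$

Since $G_{-S-1}=G_S=0$, we can regard $G$ as periodic with period $M=2S+1$. We use its discrete Fourier transform, as in the discrete Wirtinger inequality [11]. With $k=2\pi j/M$,

$$\frac12\frac d{dt}\sum_{m<S}\frac{|G_m|^2}{l_m}=-\sum_{k\ne0}(1-\cos k)\Big[\mathrm{Re}\Big(a\coth\frac a2\Big)-Y\cot\frac k2\Big]|\hat G_k|^2 .$$

For $|Y|<\pi$,

$$\mathrm{Re}\Big(a\coth\frac a2\Big)=\frac{X\sinh X+Y\sin Y}{\cosh X-\cos Y}\ge Y\cot\frac Y2 .$$

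Here we used $Y\sin Y=(1-\cos Y)\,Y\cot(Y/2)$, together with $X\sinh X\ge2(\cosh X-1)$ and $Y\cot(Y/2)\le2$.

Also $|\cot(k/2)|\le\cot(\pi/M)$. The bracket is therefore uniformly positive when $\sup|Y|<2\pi/M$. As the space is finite-dimensional and $G_S=0$, this gives exponential stability.

In a constant field the steady state is $p_m=e^{ma}\sinh(a/2)/\sinh(Ma/2)$. It has a pole at $a=2\pi i/M$, which gives the matching upper bound at zero bias.

**Result 5.** *For this master equation $R_*\ge2\pi/(2S+1)$ at every bias, with equality at zero bias.*

In the classical variable $Sa$, the radius tends to $\pi$ as $S\to\infty$, in agreement with Result 2.

# Chapter 7. Summary

We collect what has been established and what remains open.

- For the particle, the uniform radius is at least $\max\{T,(1-|F|)/\sqrt2\}$. This is asymptotically exact at high temperature, and at low temperature in the locked regime. The terms of the series obey the temperature-independent bound (3.4).

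- For the dipole, the uniform radius is $\pi$ at zero bias and asymptotically $|\alpha_0|/\sqrt2$ at strong bias. For sinusoidal driving, the infimum of the radius over all biases and non-zero frequencies is exactly $b_*$. The numerical estimates of [1] are below the true radius in both problems.

- The resummed expansion and the matrix continued fraction converge at any real amplitude. For the master equation of an unbiased spin, the uniform radius is $2\pi/(2S+1)$.

- At intermediate temperature or bias we have only bounds. The sharpness in Results 1 and 2 concerns all waveforms together, and a particular waveform can have a larger radius. We do not claim that the high-frequency constant $\pi/2$ is optimal.

# Appendices

## A.1 The Propagator

The matrix $B=B_0+aB_1$ is tridiagonal with entries $O(n)$, while $D$ grows as $n^2$. For bounded fields this gives $\|e^{-\tau D}B\|\le C\tau^{-1/2}$. The $j$th term of the Dyson series in $B$ is then bounded by $(C\sqrt{\pi\tau})^j/\Gamma(1+j/2)$.

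The series therefore defines $U$ and is entire in the field. It likewise gives $\|e^{\tau A}B_1\|\le C\tau^{-1/2}$ for $\tau\le1$. With (2.4), this makes the kernel of (2.6) integrable. By dominated convergence, the propagators of the finite truncations converge strongly to $U$.

In a finite truncation, differentiate $\|e^{\eta(t)N}c(t)\|^2$, with $\eta(t)$ linear in time. The weighted matrix $B$ and the term $\dot\eta N$ have entries $O(n)$. The growth rate is thus at most $2\sup_n(Cn-D_{nn})$, which is finite and independent of the truncation. Passing to the limit gives

$$\|e^{\eta N}U(t+\tau,t)c\|\le C\,\|e^{\eta'N}c\|\tag{A.1}$$

for any real $\eta,\eta'$ and any $\tau>0$. The constant depends on the field only through $\sup|a|$. If $\eta=\eta'$, it is uniform for $\tau\le1$.

In particular, $U(t+\tau,t)$ is compact. The power series and Legendre series built from the evolved coefficients are entire.

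## A.2 Harmonic Approximation of an Eigenvalue

We need an elementary case of the harmonic approximation for non-self-adjoint operators, whose general theory goes back to [12]. Let $P$ be either operator of Sections 3.3 and 4.2, with $h=T$ in the first case. Both have compact resolvent and the following properties for small $h$.

1. On their domains, $\int|hu'|^2dy+\|yu\|^2\le C(\|Pu\|\,\|u\|+h\|u\|^2)$.
2. Near the origin, $P=-h^2(1+O(y^2))\partial_y^2+\nu y^2+O(y^4+h|y|)$, with $\nu$ non-real.

The model equation $-v''+\nu\xi^2v=Ev$ has a non-zero solution in $L^2(\mathbb R)$ exactly when $E=(2j+1)\sqrt\nu$, with $j=0,1,\dots$ and $\mathrm{Re}\sqrt\nu>0$ [13]. Let $\Gamma$ be a small circle around $\sqrt\nu$.

We first show that $(P/h-E)^{-1}$ is uniformly bounded on $\Gamma$ for small $h$. Otherwise there are unit vectors $u_h$ and points $E_h\to E\in\Gamma$ with $(P/h-E_h)u_h\to0$ along a sequence $h\to0$. Put $v_h(\xi)=h^{1/4}u_h(\sqrt h\,\xi)$.

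Property 1 bounds both $v_h'$ and $\xi v_h$. A subsequence therefore converges locally, with no loss of norm at infinity, to a function $v$ of norm one. By property 2, $v$ solves the model equation at $E\in\Gamma$, which is impossible.

If $P/h$ had no eigenvalue inside $\Gamma$, the maximum principle would extend the resolvent bound to $E=\sqrt\nu$. But the Gaussian $e^{-\sqrt\nu y^2/2h}$, smoothly cut off, satisfies $\|(P/h-\sqrt\nu)u\|=O(\sqrt h)\|u\|$. Hence $P$ has an eigenvalue $h(\sqrt\nu+o(1))$.

## A.3 The Pole at Low Frequency

Take $\alpha_0=0$, $\theta=\varepsilon t$ and $b=ib_*+\varepsilon\zeta$, with $\zeta$ in a bounded set. The dipole equation becomes

$$\partial_\theta c=-\frac1\varepsilon Hc+\zeta\cos\theta\,Kc+\frac{b\cos\theta}{\sqrt3\,\varepsilon}\,e_1,$$

where $H$ and $\mu$ are evaluated at $y=b_*\cos\theta$.

### Ground State

For $y\ne0$, the recurrence determines an eigenvector of $H(y)$ from its first component. The eigenvalues are therefore simple, as they also are at $y=0$. The ground state $\psi$ is smooth in $\theta$ and is separated by a uniform gap $\Delta>0$.

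Normalize it by $\|\psi\|=1$ and $\psi_1>0$. It equals $e_1$ at $\theta=\pm\pi/2$. Since $H$ is real in the basis $i^{n-1}e_n$, we have $\langle\psi,\partial_\theta\psi\rangle=0$. The Hellmann-Feynman formula gives $\langle\psi,K\psi\rangle=i\mu'(y)$.

Define

$$m(\theta')=i\int_{\theta'}^{\pi/2}\cos\theta\;\mu'(b_*\cos\theta)\,d\theta,\qquad\Phi(\theta')=-\int_{\theta'}^{\pi/2}\mu\,d\theta .$$

Then $m_0=m(-\pi/2)\ne0$, because $\mu'<0$ for $y>0$. Also $\Phi(\pm\pi/2)=0$ by (4.6).

### Adiabatic Propagation

We derive the required form of the dissipative adiabatic theorem (compare [14]). Let $v$ solve

$$\partial_\theta v=-(H-\mu)v/\varepsilon+\zeta\cos\theta\,Kv,\qquad\|v(\theta')\|=1 .$$

The form bound $|\langle v,Kv\rangle|\le C(\langle v,(H-\mu)v\rangle+\|v\|^2)$ shows that $v$ stays bounded for small $\varepsilon$. Write $v=p\psi+v_\perp$ with $v_\perp\perp\psi$. The same bound and the gap give

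$$\tfrac12\partial_\theta\|v_\perp\|^2\le-\frac\Delta{2\varepsilon}\|v_\perp\|^2+C\|v_\perp\|,\qquad\partial_\theta p=i\zeta\cos\theta\,\mu'\,p+O(\|v_\perp\|).$$

Thus $\|v_\perp\|\le e^{-\Delta(\theta-\theta')/2\varepsilon}+C\varepsilon$, whose integral is $O(\varepsilon)$. Labelling the propagator by phases, we obtain

$$e^{-\Phi(\theta')/\varepsilon}\,U(\pi/2,\theta')\longrightarrow e^{\zeta m(\theta')}\,e_1\psi(\theta')^\dagger .\tag{A.2}$$

The left side is uniformly bounded. The convergence is in norm, uniformly in $\zeta$ and in $\theta'$ away from $\pi/2$.

### Periodicity Condition

Let $\Pi=\mathrm{diag}((-1)^n)$. Uniqueness for real $b$, followed by analytic continuation, gives $c(\theta+\pi)=\Pi c(\theta)$. Therefore

$$\big[\Pi-U(\tfrac\pi2,-\tfrac\pi2)\big]\,c(-\tfrac\pi2)=\frac b{\sqrt3\,\varepsilon}\int_{-\pi/2}^{\pi/2}\cos\theta'\;U(\tfrac\pi2,\theta')\,e_1\,d\theta' .\tag{A.3}$$

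By (A.2), the bracket tends to $\Pi-e^{\zeta m_0}e_1e_1^\dagger$. This matrix is diagonal, with first entry $-(1+e^{\zeta m_0})$.

The derivative $\Phi'=\mu$ is successively positive, negative and positive on the interval. Hence $\Phi$ has a unique maximum, at $\theta_1=-\arccos(\pi/b_*)$. The weight $e^{\Phi/\varepsilon}$ concentrates there as $\varepsilon\to0$.

Divide (A.3) by $Z_\varepsilon=\varepsilon^{-1}\int e^{\Phi/\varepsilon}d\theta'$. On a small circle around $\zeta_0=i\pi/m_0$ we obtain, uniformly,

$$\frac{c_1(-\pi/2)}{Z_\varepsilon}\longrightarrow-\frac{i\pi\,\psi_1(\theta_1)}{\sqrt3}\;\frac{e^{\zeta m(\theta_1)}}{1+e^{\zeta m_0}} .$$

The limit has a non-zero residue at $\zeta_0$. For small $\varepsilon$, the integral of $c_1$ around the circle is therefore non-zero. The average orientation has a pole at $b=ib_*+O(\varepsilon)$, which completes the proof of Result 3.
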